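\documentclass[reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{oss}[lem]{Remark}

\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mN}{\mathbb N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rel}[1]{\xrightarrow{\,#1\,}}

\begin{document}

\title{Complementary minors and the Weyl group action on quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Maffei's theorem that the Weyl group acts on
the quiver varieties $M_{m,\lambda}(d,v)$ with generic $(m,\lambda)$.
A simple reflection acts on covariants by replacing each maximal minor
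with the complementary one. The braid relation follows by computing
one kernel.
\end{abstract}

\maketitle

Nakajima \cite{Na1} used analysis to construct isomorphisms between
quiver varieties of finite type whose parameters are conjugate under
the Weyl group. Algebraic reflections at a vertex $i$ with
$\lambda_i\neq0$ were introduced by Crawley-Boevey and Holland
\cite{CBH} and by Lusztig \cite{Lu}; see also \cite[\S2]{CB}. Maffei
\cite{Ma} proved that, for any graph without loops and generic
$(m,\lambda)$, Lusztig's correspondences induce isomorphisms
$$
M_{m,\lambda}(d,v)\simeq M_{\sigma m,\sigma\lambda}(d,\sigma(v-d)+d)
$$
compatible with the product of the Weyl group. Nakajima \cite{Na2}
obtained such isomorphisms independently. Negu\c t \cite{Ne} has
recently constructed reflection functors in the non-simply-laced case.

The usual proof has three steps: the correspondence preserves
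semistability, it descends to an isomorphism of the quotients, and the
braid relations hold. For the first step Maffei finds generators for
the covariants of the whole group $\prod GL(V_i)$. One can instead
compare submodules using King's criterion \cite{Ki}, as Sekiya and
Yamaura \cite{SY} do for $\lambda=0$. Here the first two steps are
replaced by one identity between minors, which identifies the two
projective coordinate rings in positive degrees. We need no criterion
for stability and no descent along principal bundles, and strictly
semistable points need no separate treatment. The results we quote are
the first fundamental theorem for $SL(V)$, the basic properties of
quotients by reductive groups, and the Coxeter presentation of the Weyl
group.

The ingredients have a history. Exchanging complementary minors is the
castling transform of Sato and Kimura \cite{SK}. It was applied at a
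sink or source of a quiver without relations by Kac \cite{Ka1}, and in
graded form by Domokos \cite{Do}. Our point is that it works equally
well at a vertex of a doubled quiver, on a fibre of the moment map.
Bezrukavnikov and Losev \cite[\S2.1.3]{BL} present Maffei's
construction by taking the quotient at one vertex first, as we do. The
determinant of Lusztig's exact sequence is used by Wang \cite{Wa} and
by Grantcharov and Slipper \cite{GS} for quotients by $\prod SL(V_i)$.
Our proof of the braid relation is a shortening of a known computation.
The two kernels in it occur in \cite{Ma}, and in the symmetric formula
that Baumann and Kamnitzer \cite[\S2.3]{BK} state for $\lambda=0$;
Crawley-Boevey and Kimura \cite{CBK} prove the braid relation of
functors for all $\lambda$. We shorten it by applying one lemma on two
consecutive reflections twice, so that the maps after three reflections
never have to be computed.

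Section 1 sets up the notation. Section 2 contains the two facts on
minors that we use. In Section 3 we state and prove the theorem.

\section{Notation and definitions}

We keep the conventions of \cite{Ma}. Varieties are complex and
reduced, and a scalar also denotes that multiple of an identity map.

\subsection{The graph and its Weyl group}
Let $I$ and $H$ be the finite sets of vertices and arrows of a graph.
An arrow $h$ goes from $h_0$ to $h_1\neq h_0$. We are given an
involution $h\mapsto\bar h$ that reverses the arrows, and signs
$\varepsilon(h)=-\varepsilon(\bar h)=\pm1$. Let $a_{ij}=a_{ji}$ be the
number of arrows from $i$ to $j$. The Weyl group $W$ of the Cartan
matrix $(2\delta_{ij}-a_{ij})$ has generators $s_i$ and defining
relations \cite[Proposition 3.13]{Ka2}
\begin{equation}\label{eq:cox}
s_i^2=1,\qquad (s_is_j)^{2+a_{ij}}=1\quad\text{if $i\neq j$ and }
a_{ij}\leq1 .
\end{equation}

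\subsection{The parameters}
Fix $d\in\mN^I$. (If some $d_i$ is negative, all the varieties are
empty by convention.) A \emph{parameter} is a triple
$t=(m,\lambda,v)\in\mZ^I\times\mC^I\times\mZ^I$, and we put
$\zeta_i=(m_i,\lambda_i)$. We order the group $\mZ\times\mC$
lexicographically by
$(m_i,\operatorname{Re}\lambda_i,\operatorname{Im}\lambda_i)$. Thus
$\zeta_i>0$ means in particular that either $m_i>0$, or $m_i=0$ and
$\lambda_i\neq0$.

The group $W$ acts on $m$ and $\lambda$ as on weights, and on $v$ by
$v\mapsto\sigma(v-d)+d$, where $d=\sum d_i\omega_i$ and
$v=\sum v_i\alpha_i$. In coordinates, $t'=s_it$ is given by
\begin{align*}
\zeta'_i&=-\zeta_i, & v'_i&=d_i+\textstyle\sum_j a_{ij}v_j-v_i,\\
\zeta'_j&=\zeta_j+a_{ij}\zeta_i, & v'_j&=v_j\qquad(j\neq i).
\end{align*}

\subsection{Spaces of maps}
Suppose $v\geq0$, and take vector spaces $D_i,V_i$ of dimensions
$d_i,v_i$, with fixed bases. Let $S(v)$ be the space of collections $x$
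of linear maps
$$
B_h\colon V_{h_0}\to V_{h_1},\qquad \gamma_i\colon D_i\to V_i,\qquad
\delta_i\colon V_i\to D_i .
$$
The group $G_v=\prod GL(V_i)$ acts on it by change of basis. Put
$T_i=D_i\oplus\bigoplus_{h_1=i}V_{h_0}$ and
$$
a_i=(\delta_i,(B_{\bar h})_{h_1=i})\colon V_i\to T_i,\qquad
b_i=(\gamma_i,(\varepsilon(h)B_h)_{h_1=i})\colon T_i\to V_i .
$$
When a vertex $i$ is fixed we write $x=(z,a,b)$, where $a=a_i$,
$b=b_i$, and $z$ consists of the maps not involving $V_i$. As there are
no loops, $g\in GL(V_i)$ sends $(z,a,b)$ to $(z,ag^{-1},gb)$.

\subsection{Quiver varieties}\label{ss:proj}
A function $f$ has \emph{weight} $\chi$ under a group if
$f(gx)=\chi(g)f(x)$. Let $\chi_m(g)=\prod\det(g_i)^{m_i}$ and
$$
\Lambda_t=\{x\in S(v): b_ia_i=\lambda_i\text{ for all }i\}.
$$
Let $A_n(t)$ be the space of regular functions on $\Lambda_t$ of weight
$\chi_m^n$. The quiver variety is
$$
M_t=M_{m,\lambda}(d,v)=\operatorname{Proj}\bigoplus_{n\geq0}A_n(t).
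$$
If $v\not\geq0$ we set $M_t=\varnothing$.

Write $A_+(t)=\bigoplus_{n>0}A_n(t)$. A point $x\in\Lambda_t$ is
\emph{semistable} if some homogeneous $f\in A_+(t)$ has $f(x)\neq0$.
The quotient map $x\mapsto[x]$ from the semistable points to $M_t$ is
surjective and constant on orbits \cite[\S2]{Ki}. The variety $M_t$ is
glued from affine charts, one for each homogeneous $f\in A_+(t)$. The
functions on such a chart are the fractions $h/f^r$ of degree zero with
$r\geq1$, and $h/f^r$ takes the value $h(x)/f(x)^r$ at $[x]$. In
particular $M_t$ depends only on the graded algebra $A_+(t)$.

\section{Covariants at a single vertex}

Fix $i$. For a set $J$ of $v_i$ basis vectors of $T_i$, let $b_J$ and
$a_J$ be the corresponding maximal minors of $b$ and $a$. A minor of
size zero equals $1$.

\begin{lem}\label{lem:fft}
Let $k\geq0$. The regular functions on $\Lambda_t$ of weight $\det^k$
under $GL(V_i)$ are spanned by the functions
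$$
P(z,ab)\,b_{J_1}\cdots b_{J_k},\qquad P\text{ a polynomial}.
$$
For the weight $\det^{-k}$ the same holds with $a_J$ in place of $b_J$.
\end{lem}

\begin{proof}
This is trivial if $V_i=0$. Otherwise, since $GL(V_i)$ is reductive,
such a function extends to a polynomial on $S(v)$ of the same weight.
The first fundamental theorem for the special linear group
\cite[Theorem 2.6.A]{We} says that the $SL(V_i)$-invariant polynomials
in $(a,b)$ are generated by the entries of $ab$, the $b_J$ and the
$a_J$. These have weights $1$, $\det$ and $\det^{-1}$. Each product
$a_Jb_K$ is a minor of $ab$, so it can be absorbed into $P$.
\end{proof}

\begin{cor}\label{cor:van}
Let $n>0$, and let $f$ be a regular function on $\Lambda_t$ of weight
$\det^{nm_i}$ under $GL(V_i)$. If $\zeta_i>0$, then $f$ vanishes
wherever $b$ is not surjective. If $\zeta_i<0$, then $f$ vanishes
wherever $a$ is not injective.
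\end{cor}

\begin{proof}
If $m_i\neq0$, apply Lemma \ref{lem:fft}. If $m_i=0$, then
$ba=\lambda_i\neq0$ and there are no such points.
\end{proof}

\begin{lem}\label{lem:minors}
Let $0\to V'\rel{a'}T\rel{b}V\to0$ be an exact sequence of vector
spaces with bases. Choose $\beta\colon V\to T$ with $b\beta=1$, and put
$\Delta=\det(a'\,|\,\beta)\neq0$. Then $\Delta$ does not depend on
$\beta$, and for every set $J$ of $\dim V$ basis vectors of $T$,
$$
a'_{J^c}=\pm\Delta\, b_J ,
$$
with a sign depending only on $J$. Replacing $(a',b)$ by
$(g_Ta'g'^{-1},gbg_T^{-1})$ multiplies $\Delta$ by
$\det g_T/(\det g\det g')$.
\end{lem}

\begin{proof}
For any $\psi\colon V\to T$, the map $\psi-\beta b\psi$ has its image
in $\ker b=\im a'$. Column operations therefore give
$\det(a'\,|\,\psi)=\det(a'\,|\,\beta b\psi)=\Delta\det(b\psi)$. For the
first two claims take $\psi$ to be another right inverse of $b$, and
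then the coordinate inclusion given by $J$. For the last, replace
$\beta$ by $g_T\beta g^{-1}$.
\end{proof}

\section{The Weyl group action}

\begin{dfn}\label{dfn:gen}
A parameter $t$ is \emph{generic} if, for every $t'\in Wt$ with
$v'\geq0$ and every $i$, the equality $\zeta'_i=0$ implies $v'_i=0$.
\end{dfn}

This condition is $W$-invariant, and it follows from either of the two
genericity conditions of \cite{Ma}. One of them asks that $(m,\lambda)$
vanish on no real coroot, that is, $\zeta'_i\neq0$ for all $t'\in Wt$
and all $i$. The other asks that $\sum u_i\zeta'_i\neq0$ for all
$t'\in Wt$ and all nonzero $u\in\mN^I$ with $u\leq Kv'$, where
$K=\max\{1,a_{ij}^2\}$; here it suffices to take for $u$ a coordinate
vector.

\begin{dfn}[Lusztig \cite{Lu}]\label{dfn:rel}
Let $t'=s_it$ and $v,v'\geq0$. Take $V'_j=V_j$ for $j\neq i$, so that
$T'_i=T_i$. For $x=(z,a,b)\in\Lambda_t$ and
$x'=(z',a',b')\in\Lambda_{t'}$ we write $x\rel{i}x'$ if
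$$
z'=z,\qquad 0\to V'_i\rel{a'}T_i\rel{b}V_i\to0\ \text{ is exact},
\qquad a'b'=ab-\lambda_i .
$$
\end{dfn}

\begin{teo}[Maffei \cite{Ma}]\label{teo}
There are isomorphisms of algebraic varieties
$\Phi^t_\sigma\colon M_t\to M_{\sigma t}$, for $t$ generic and
$\sigma\in W$, with the following properties.
\begin{enumerate}
\item $\Phi^{\sigma t}_\tau\circ\Phi^t_\sigma=\Phi^t_{\tau\sigma}$ for
all $\sigma,\tau\in W$.
\item If $\zeta_i\geq0$ and $x\in\Lambda_t$ is semistable, there is an
$x'$ with $x\rel{i}x'$. Every such $x'$ is semistable, and
$\Phi^t_{s_i}[x]=[x']$.
\end{enumerate}
\end{teo}

\subsection{Simple reflections}
In this subsection $t'=s_it$, $\zeta_i>0$ and $v,v'\geq0$. Let $Z$ be
the set of pairs $(x,x')$ with $x\rel{i}x'$. Lemma \ref{lem:minors}
defines a nowhere vanishing function $\Delta$ on $Z$. The next lemma is
the standard construction of a reflection \cite{CBH,Lu,Ma}.

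\begin{lem}\label{lem:partner}
The images of the two projections of $Z$ are
$$
\{x\in\Lambda_t: b\text{ is surjective}\}\quad\text{and}\quad
\{x'\in\Lambda_{t'}: a'\text{ is injective}\}.
$$
\end{lem}

\begin{proof}
Let $x\in\Lambda_t$ with $b$ surjective. Since $v_i+v'_i=\dim T_i$, we
can choose an isomorphism $a'$ of $V'_i$ onto $\ker b$. As
$b(ab-\lambda_i)=0$, there is a $b'$ with $a'b'=ab-\lambda_i$. Then
$a'b'a'=-\lambda_ia'$, so $b'a'=-\lambda_i$. For $j\neq i$, the terms
of $b_ja_j$ passing through $V_i$ are the maps
$-\varepsilon(h)B_{\bar h}B_h$ with $h\colon j\to i$. Each of these is
minus a diagonal block of $ab$. Hence
\begin{equation}\label{eq:mu}
b'_ja'_j=b_ja_j+a_{ij}\lambda_i ,
\end{equation}
and $(z,a',b')\in\Lambda_{t'}$.

Conversely, let $x'\in\Lambda_{t'}$ with $a'$ injective, and choose a
surjection $b\colon T_i\to V_i$ with kernel $\im a'$. As
$(a'b'+\lambda_i)a'=0$, there is an $a$ with $ab=a'b'+\lambda_i$. Then
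$bab=\lambda_ib$, so $ba=\lambda_i$, and \eqref{eq:mu} gives
$(z',a,b)\in\Lambda_t$.
\end{proof}

\begin{prp}\label{prp:ring}
There is an isomorphism of graded algebras $A_+(t)\to A_+(t')$,
$f\mapsto f'$, such that
\begin{equation}\label{eq:ff}
f'(x')=\Delta(x,x')^{nm_i}f(x)\qquad
\text{for } f\in A_n(t),\ (x,x')\in Z.
\end{equation}
\end{prp}

\begin{proof}
Fix $n>0$ and put $k=nm_i\geq0$. Let $F$ be the space of regular
functions on $\Lambda_t$ of weight $\det^k$ under $GL(V_i)$. Let $F'$
be the space of those on $\Lambda_{t'}$ of weight $\det^{-k}$ under
$GL(V'_i)$. By Corollary \ref{cor:van} and Lemma \ref{lem:partner},
these functions vanish outside the projections of $Z$. So we may regard
$F$ and $F'$ as spaces of functions on $Z$. On $Z$, Lemma
\ref{lem:minors} gives
$$
P(z',a'b')\,a'_{J_1^c}\cdots a'_{J_k^c}
=\pm\Delta^k\,P(z,ab-\lambda_i)\,b_{J_1}\cdots b_{J_k}.
$$
By Lemma \ref{lem:fft} this means that $F'=\Delta^kF$.

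The group $G_v\times GL(V'_i)$ acts on $Z$, compatibly with the actions
of its quotients $G_v$ and $G_{v'}$ on $\Lambda_t$ and $\Lambda_{t'}$.
The subspaces $A_n(t)\subset F$ and $A_n(t')\subset F'$ consist of the
elements of weights $\chi_m^n$ and $\chi_{m'}^n$. By Lemma
\ref{lem:minors}, $\Delta^{m_i}$ has weight
$$
\det(g_i)^{-m_i}\det(g'_i)^{-m_i}\prod_{j\neq i}\det(g_j)^{a_{ij}m_i}
=\chi_{m'}/\chi_m .
$$
Therefore $A_n(t')=\Delta^kA_n(t)$. This defines the bijection
\eqref{eq:ff} in each positive degree, and it is visibly compatible
with products.
\end{proof}

By \S\ref{ss:proj}, the proposition gives an isomorphism
$\Phi^t_{s_i}\colon M_t\to M_{t'}$. It satisfies property (2). Indeed a
semistable $x$ has $b$ surjective by Corollary \ref{cor:van}, so some
$x'$ has $x\rel{i}x'$. For any such $x'$, \eqref{eq:ff} shows that
$f(x)\neq0$ if and only if $f'(x')\neq0$, and that corresponding
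fractions of degree zero take the same values at $x$ and $x'$.

\subsection{Degenerate parameters}
Let $t$ be generic and $t'=s_it$. Three cases remain.

Suppose $\zeta_i>0$ and one of $v,v'$ has a negative entry. Then both
varieties are empty. For if $v\geq0$, then $v'_i<0$, so
$v_i>\dim T_i$ and $b$ is never surjective; hence $A_+(t)=0$ by
Corollary \ref{cor:van}. Likewise, if $v'\geq0$, then $a'$ is never
injective and $A_+(t')=0$. We let $\Phi^t_{s_i}$ be the empty map.

Suppose $\zeta_i=0$. If neither $v$ nor $v'$ is $\geq0$, we again take
the empty map. Otherwise, say $v\geq0$. Genericity gives $v_i=0$, so
$v'_i=\dim T_i\geq0$, and genericity now gives $v'_i=0$. Thus $t'=t$
and $V_i=T_i=0$, and $x\rel{i}x'$ just means $x=x'$. We let
$\Phi^t_{s_i}$ be the identity.

Suppose $\zeta_i<0$. Then $\zeta'_i>0$, and we put
$\Phi^t_{s_i}=(\Phi^{t'}_{s_i})^{-1}$.

Property (2) now holds whenever $\zeta_i\geq0$. Moreover the maps
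$\Phi^t_{s_i}$ together form an involution $\phi_i$ of the disjoint
union of the $M_t$ with $t$ generic.

\begin{oss}
These are the maps of \cite{Ma}, where Definition \ref{dfn:rel} is used
whenever $m_i>0$ or $\lambda_i\neq0$. Indeed, if $\lambda_i\neq0$, then
$x\rel{i}x'$ implies $x'\rel{i}x$. The map $a$ is injective, $b'$ is
surjective, and $a'b'a=(ab-\lambda_i)a=0$, so exactness follows by
counting dimensions.
\end{oss}

\subsection{Coxeter relations}
It remains to show that the $\phi_i$ satisfy the second relation in
\eqref{eq:cox}. They then define an action of $W$ on the disjoint
union, and its restrictions $\Phi^t_\sigma$ satisfy property (1).

Fix $i\neq j$ with $a_{ij}\leq1$. Conjugation by $\phi_i$ or $\phi_j$
inverts $(\phi_i\phi_j)^{2+a_{ij}}$. So it suffices to check the
relation on $M_t$ for one $t$ in each orbit of the finite group
$\langle s_i,s_j\rangle$. Choose $t$ in its orbit with
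$\zeta_i+\zeta_j$ maximal. Since $s_i$ subtracts $(2-a_{ij})\zeta_i$
from this sum, and similarly for $s_j$, we have
$$
\zeta_i\geq0,\qquad\zeta_j\geq0 .
$$
As $M_t$ is a variety, it suffices to check the relation at each point
$[x]$.

If $a_{ij}=0$, the constructions in Lemma \ref{lem:partner} at $i$ and
at $j$ use and modify the disjoint sets of data $(a_i,b_i)$ and
$(a_j,b_j)$, and $s_i,s_j$ fix $\zeta_j,\zeta_i$ respectively. Hence
$\phi_i\phi_j[x]=\phi_j\phi_i[x]$ by property (2).

From now on $a_{ij}=1$, and $(p,q)$ denotes either ordering of
$\{i,j\}$. Write $T_p=R_p\oplus V_q$ and, accordingly,
$$
a_p=\begin{pmatrix}c_p\\ B_{qp}\end{pmatrix},\qquad
b_p=\begin{pmatrix}e_p&\varepsilon_pB_{pq}\end{pmatrix},
$$
where $B_{qp}\colon V_p\to V_q$ and $\varepsilon_p=-\varepsilon_q=\pm1$.
The space $R=R_i\oplus R_j$ is unchanged by reflections at $i$ and $j$.
Let $\pr_p$ be its projection onto $R_p$. To a point $x$ we attach the
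maps
\begin{align*}
\iota_p&\colon V_p\to R, & \iota_p&=c_p+c_qB_{qp},\\
\pi_p&\colon R\to V_p, & \pi_p&=e_p\pr_p+B_{pq}e_q\pr_q,\\
X&\colon R\to R, & X&=\iota_ie_i\pr_i+\iota_je_j\pr_j .
\end{align*}
If $x\rel{p}x'$, then $c'_q=c_q$ and $e'_q=e_q$, while three blocks of
the equation $a'_pb'_p=a_pb_p-\lambda_p$ read
$$
c'_pB'_{pq}=c_pB_{pq},\qquad B'_{qp}e'_p=B_{qp}e_p,\qquad
c'_pe'_p=c_pe_p-\lambda_p .
$$
Therefore
\begin{equation}\label{eq:step}
\iota'_q=\iota_q,\qquad \pi'_q=\pi_q,\qquad X'=X-\lambda_p\pr_p .
\end{equation}

\begin{lem}\label{lem:two}
If $x\rel{p}x'\rel{q}x''$, then $\iota''_q$ is injective with image
$\ker\pi_p$.
\end{lem}

\begin{proof}
The map $a''_q$ identifies $V''_q$ with
$$
\ker b'_q=\{(r_q,u)\in R_q\oplus V'_p:
B'_{qp}u=\varepsilon_pe_qr_q\},
$$
and $\iota''_q$ then becomes $(r_q,u)\mapsto r_q+c'_pu$. So the
preimages of $r_p+r_q\in R$ correspond to the solutions $u$ of
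$a'_pu=(r_p,\varepsilon_pe_qr_q)$. Now $a'_p$ is injective with image
$\ker b_p$. Hence there is at most one solution, and there is one
exactly when
\[
0=b_p(r_p,\varepsilon_pe_qr_q)=e_pr_p+B_{pq}e_qr_q=\pi_p(r_p+r_q).
\qedhere
\]
\end{proof}

Let $x\in\Lambda_t$ be semistable, and reflect at $p$, $q$, $p$ in
turn. At each step the value of $\zeta$ at the reflected vertex is
nonnegative: it is $\zeta_p$, then $\zeta_p+\zeta_q$, then $\zeta_q$.
So property (2) gives a chain
$$
x\rel{p}x'\rel{q}x''\rel{p}y,\qquad [y]=\phi_p\phi_q\phi_p[x].
$$
Apply Lemma \ref{lem:two} to the first two steps and to the last two,
and use \eqref{eq:step}. We find that $\iota_q(y)=\iota_q(x'')$ and
$\iota_p(y)$ are injective, and that
\begin{align*}
\im\iota_q(y)&=\ker\pi_p(x),\\
\im\iota_p(y)&=\ker\pi_q(x')=\ker\pi_q(x),\\
X(y)&=X(x)-\lambda_p\pr_p-(\lambda_p+\lambda_q)\pr_q-\lambda_q\pr_p
=X(x)-(\lambda_i+\lambda_j).
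\end{align*}
This description is symmetric in $p$ and $q$.

Let $y$ and $\tilde y$ be the ends of the chains for the two orderings.
Both lie in $\Lambda_{\hat t}$, where
$\hat t=s_is_js_it=s_js_is_jt$. After changing bases at $i$ and $j$ in
$\tilde y$, which does not affect $X$, the two points have the same
injective maps $\iota_i,\iota_j$ and the same $X$. These data determine
all the maps involving the vertices $i$ and $j$, successively, by
$$
c_p=\pr_p\iota_p,\qquad \iota_pe_p=X|_{R_p},\qquad
\iota_qB_{qp}=\pr_q\iota_p+\varepsilon_pc_p(\hat\lambda_p-e_pc_p).
$$
The last formula comes from the equation
$e_pc_p+\varepsilon_pB_{pq}B_{qp}=\hat\lambda_p$ of $\Lambda_{\hat t}$.
All the other maps of $y$ and $\tilde y$ are those of $x$. Hence
$y=\tilde y$, so $\phi_i\phi_j\phi_i[x]=\phi_j\phi_i\phi_j[x]$. This
completes the proof of Theorem \ref{teo}. \qed

\end{document}
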